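\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=26mm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Corollary}{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\diam}{diam}

\title{The eikonal $C^*$-algebra of the Maxwell system\\
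and the inverse problem with partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belishev and Demchenko associated a $C^*$-algebra with the Maxwell system on a
Riemannian $3$-manifold with connected boundary. They computed it modulo compact
operators and left open whether it contains all of them. We prove that it does,
and we find the algebra up to unitary equivalence. When the measurements are
confined to a part of the boundary, their theorem and ours can both fail. Both are
restored by further generators built from the same data. As a consequence,
measurements of duration $2T$ on any open part of the boundary determine its
$T$-neighborhood up to isometry.
\end{abstract}

\section{Introduction}

Let $\OO$ be a smooth compact connected oriented Riemannian $3$-manifold with
nonempty boundary $\Ga$. Electromagnetic waves excited from the boundary are
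described by the problem
\begin{align}
 & e_t=\curl h,\quad h_t=-\curl e \quad\text{in } \OO\times(0,2T),\notag\\
 & e|_{t=0}=h|_{t=0}=0,\qquad e_\theta|_{\Ga\times[0,2T]}=f. \label{Maxwell}
\end{align}
The subscript $\theta$ marks the tangential component, and $f$ is the boundary
control. Smooth controls that vanish near $t=0$ produce smooth solutions.

Suppose that the observer has access to a nonempty open set $\Sigma\subset\Ga$,
known together with its induced metric. The data of the inverse problem are given by
the response operator
\[
 R^{2T}_\Sigma:\ f\mapsto-\nu\times h|_{\Sigma\times[0,2T]},
 \qquad \supp f\subset\Sigma\times(0,2T),
\]
where $\nu$ is the inward unit normal. Waves travel with unit speed, so these data
depend only on the region $\OO^T_\Sigma=\{x:\dist(x,\Sigma)<T\}$. The time-optimal
inverse problem asks for all of this region. We write $\OO^T=\OO^T_\Ga$.

For $\Sigma=\Ga$, Belishev and Demchenko recovered $\OO^T$ up to isometry by the
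boundary control method \cite{BD11}. In \cite{BD12} they gave an algebraic solution.
Assuming that $\Ga$ is connected and $\OO^T\ne\OO$, they showed that the data
determine a noncommutative $C^*$-algebra $\cA$, generated by \emph{operator
eikonals}, and that
\begin{equation}\label{old}
 \cA/(\cA\cap\cK)\simeq C_0(\OO^T),
\end{equation}
where $\cK$ is the ideal of compact operators \cite[Theorem 2]{BD12}. The question
whether $\cK\subset\cA$ is recorded there as open. The approach was continued in
\cite{BD14,BDP}. In \cite{BD14} the quotient is computed for the whole manifold,
and the metric is read off from the classes of the generators. A related algebra of
harmonic fields in a disk is studied in \cite{Kor}. To our knowledge, the ideal
$\cA\cap\cK$ has not been identified before.

For $\Sigma\neq\Ga$, Kurylev, Lassas and Somersalo \cite{KLS} recover the whole
manifold, and also a scalar impedance, from measurements that last long enough for
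the waves to fill it. For the wave equation of a connection Laplacian, Kurylev,
Oksanen and Paternain \cite{KOP} recover the whole manifold under the sharp
condition $T>\max_x\dist(x,\Sigma)$.

In this paper we determine $\cA$ itself, for every $T$ and every $\Ga$
(Theorem~\ref{main}). If $\Ga$ is connected, then $\cA\supset\cK$, and $\cA$ is
unitarily equivalent to the algebra $C_0(\OO^T)+\cK$ in the scalar space
$L_2(\OO^T)$. This follows from a theorem of Stone--Weierstrass type: a family of
operator eikonals generates the largest possible algebra exactly when the
corresponding functions separate points (Theorem~\ref{SW}).

One would like to have the same result for every $\Sigma$. For the original
generators it is false (Proposition~\ref{example}). It becomes true, with no
condition on $\OO$, $\Sigma$ or $T$, after we add eikonals of interior sets, which
are also determined by $R^{2T}_\Sigma$ (Theorem~\ref{patch}). This solves the
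time-optimal problem for arbitrary $\Sigma$ (Corollary~\ref{IP}).

The main new step is Lemma~\ref{basic}. An operator that commutes with the eikonals
is local, by unique continuation for harmonic fields, and a bounded local operator
on solenoidal fields is a scalar. The second assertion is in the spirit of Peetre's
theorem \cite{Pee}. Section~\ref{sec_hom} extends the compactness lemmas of
\cite{BD12}, with shorter proofs. The treatment of partial data uses three known
ideas: localization by differences of domains of influence \cite{BD11,KLS},
extension of subspaces by wave propagation \cite{Bel}, and step-by-step
continuation into the interior \cite{KOP}.

\section{Some definitions and notations}

All function spaces are complex. Open subsets of $\OO$ may meet $\Ga$. We put
$V^\circ=V\setminus\Ga$; this set is connected if $V$ is open and connected. For
$A\subset\OO$ let
\[
 d_A=\dist(\cdot,A),\qquad \OO^r_A=\{d_A<r\},\qquad B(x,r)=\OO^r_{\{x\}}.
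\]
The space $C_0(V)$ is identified with the space of continuous functions on $\OO$
that vanish outside $V$. A function and the operator of multiplication by it are
denoted by the same letter, and $\alpha_+=\max\{\alpha,0\}$. The bounded and the
compact operators in $H$ form the algebras $B(H)$ and $\cK(H)$.

Let $\cJ\subset\vec L_2(\OO)$ be the subspace of fields with $\dv y=0$ in
$\OO^\circ$, and let $J$ be the orthogonal projection onto it. Its orthogonal
complement is $\nabla H^1_0(\OO)$. For an open set $V$ put
\[
 \cU(V)=\clos\{\curl z:\ z\in\vec C^\infty(\OO),\ \supp z\subset V\}\subset\cJ,
\]
and let $E(V)$ be the orthogonal projection onto $\cU(V)$. We shall use the
following properties.

\begin{itemize}
\item[(U1)] $\cU(\bigcup V_\alpha)$ is the closed span of the spaces
$\cU(V_\alpha)$. This follows from a partition of unity.

\item[(U2)] Fields in $\cU(V)$ vanish a.e.\ outside $V$, and $\dim\cU(V)=\infty$ if
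$V\ne\emptyset$. Hence disjoint sets give orthogonal spaces, and
$\cU(V)\subset\cU(V')$ implies $V\subset\overline{V'}$.

\item[(U3)] If $y\in\cJ$ and $y\perp\cU(V)$, then $y$ is \emph{harmonic} in
$V^\circ$, that is, $\curl y=0$ and $\dv y=0$ there. A field that is harmonic in a
connected open set and vanishes on a nonempty open subset vanishes on the whole set
\cite{AKS}.

\item[(U4)] If $z,\curl z\in\vec L_2(\OO)$ and $\supp z\subset V$, then
$\curl z\in\cU(V)$. Indeed, smooth fields are dense in the graph norm of $\curl$.

\item[(U5)] $\cU(V\setminus\{x\})=\cU(V)$. Indeed, for a standard cutoff
$\chi_\eps$ at $x$ of radius $\eps$ and a smooth $z$ we have
$\|\curl(\chi_\eps z)\|=O(\eps^{1/2})$.

\item[(U6)] If $y\in\cJ$ has compact support in an open coordinate ball
$B\subset\OO^\circ$, then $y\in\cU(B)$. To see this, mollify the closed $2$-form
corresponding to $y$ and apply the Poincar\'e lemma with compact supports.
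\end{itemize}

For $u,\curl u\in\vec L_2(\OO)$, the condition $u_\theta|_\Ga=0$ means that
$(u,\curl v)=(\curl u,v)$ for all $v\in\vec C^\infty(\OO)$. The next fact is
classical; see \cite[Section 8.4]{Leis} and \cite[Proposition 3]{BD12}.

\begin{Prop}\label{embed}
The set of fields with $u_\theta|_\Ga=0$ and $\|u\|+\|\curl u\|+\|\dv u\|\le1$ is
precompact in $\vec L_2(\OO)$.
\end{Prop}

\section{$C^*$-algebras}

We need three facts. For the first two see \cite{Mur}.

\begin{itemize}
\item[(C1)] (Stone--Weierstrass.) Let $X$ be a locally compact Hausdorff space. A
family of real functions in $C_0(X)$ without a common zero generates $C_0(X)$ if
and only if it separates the points of $X$.

\item[(C2)] (von Neumann, Kaplansky.) Let $\cA\subset B(H)$ be a $C^*$-algebra
whose elements have no common kernel. Then every element of the bicommutant $\cA''$
is a strong limit of a bounded net from $\cA$. Multiplication on the right by a
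compact operator turns such convergence into norm convergence. Hence
$\cA\cap\cK(H)$ is a two-sided ideal of $\cA''$.

\item[(C3)] (Brown--Douglas--Fillmore \cite{BDF}.) Let $X$ be a compact metrizable
space. An \emph{extension} is a unital injective $*$-homomorphism
$\tau:C(X)\to B(H)/\cK(H)$, where $H$ is separable and infinite-dimensional. It is
\emph{trivial} if it lifts to a unital $*$-homomorphism into $B(H)$. All trivial
extensions are unitarily equivalent. If $\tau_0$ is trivial, then
$\tau\oplus\tau_0$ is unitarily equivalent to $\tau$ for every extension $\tau$.
\end{itemize}

\section{Maxwell system}

\subsection{Domains of influence and controllability}

Let $L=\curl\curl$ be the self-adjoint operator in $\cJ$ defined by the form
$\|\curl u\|^2$ on the fields with $u_\theta|_\Ga=0$. It is the part in $\cJ$ of the
Hodge Laplacian with the elliptic boundary conditions $u_\theta=0$, $\dv u=0$
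\cite{Sch}. So the \emph{smooth vectors} $y\in\bigcap_n\operatorname{Dom}L^n$ are
smooth up to $\Ga$. Put $C(t)=\cos(t\sqrt L)$. The Maxwell equations with $f=0$ and
initial data $(y,0)$ have the solution
\[
 e^y(t)=C(t)y,\qquad h^y(t)=-\curl\frac{\sin(t\sqrt L)}{\sqrt L}\,y .
\]
For a subspace $\cV\subset\cJ$, let $\cV^{[r]}$ be the closed span of the fields
$C(t)y$ with $y\in\cV$ and $|t|<r$.

For an open $\sigma\subset\Sigma$ and $0<s\le T$, let $\cF^s_\sigma$ consist of the
smooth controls with compact support in $\sigma\times(T-s,T+s)$ that are odd about
$t=T$. The control operator is $Wf=e(\cdot,T)$, where $e$ solves \eqref{Maxwell}.

We use Tataru's unique continuation theorem for systems \cite{EINT}, in the global
form given in \cite[Theorem 2.3]{KOP}.

\begin{Prop}\label{UC}
Let a smooth field $h$ satisfy $h_{tt}+\curl\curl h-\nabla\dv h=0$ in
$\OO\times(-r,r)$. Suppose that either $A$ is open in $\Ga$ and $h=\nabla_\nu h=0$
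on $A\times(-r,r)$, or $A$ is open in $\OO$ and $h=0$ on $A\times(-r,r)$. Then
$h(x,t)=0$ whenever $d_A(x)+|t|<r$.
\end{Prop}

The second case reduces to the first by removing from $\OO$ a small ball contained
in $A$. Part (b) of the next lemma is the usual approximate controllability,
cf.\ \cite{BD11,KLS}. We prove it because we need it for odd controls and all $T$.

\begin{Lemma}\label{control}
{\rm(a)} If $f\in\cF^s_\sigma$ and $|\xi|\le T-s$, then $C(\xi)Wf=Wf_\xi$, where
$f_\xi(t)=\frac12\big(f(t+\xi)+f(t-\xi)\big)$.

{\rm(b)} $\clos W\cF^s_\sigma=\cU(\OO^s_\sigma)$.

{\rm(c)} $\cU(V)^{[r]}=\cU(\OO^r_V)$ for every open $V\subset\OO$ and every $r>0$.
\end{Lemma}

\begin{proof}
Every solution of the Maxwell equations satisfies
$e(t)=e(0)+\curl\int_0^th\,dt'$. Together with the unit speed of propagation and
(U4), this gives the inclusions $\subset$ in (b) and (c).

Let $y$ be a smooth vector. Apply Green's formula to $e$ and
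$L^{-1/2}\sin((T-t)\sqrt L)y$ on $\OO\times(0,T)$. Since $f(T-t)$ and $h^y(t)$ are
both odd in $t$, the result is
\begin{equation}\label{green}
 (Wf,y)=-\frac12\int_\RR\int_\Ga\langle\nu\times f(T-t),h^y(t)\rangle\,d\Ga\,dt .
\end{equation}
Moreover, $h^{C(\xi)y}(t)=\frac12\big(h^y(t+\xi)+h^y(t-\xi)\big)$. Hence
$(Wf,C(\xi)y)=(Wf_\xi,y)$, which proves (a).

For an arbitrary $y\in\cJ$ put $y_\eps=\int\kappa_\eps(\xi)C(\xi)y\,d\xi$, where
$\kappa_\eps$ is an even mollifier supported in $(-\eps,\eps)$. Then $y_\eps$ is a
smooth vector and $y_\eps\to y$. The field $h=h^{y_\eps}$ is solenoidal and solves
the equation of Proposition~\ref{UC}. On $\Ga$ it satisfies
$\langle h,\nu\rangle=0$ and $(\curl h)_\theta=0$.

Suppose that $y\perp W\cF^s_\sigma$. By (a), $y_\eps\perp W\cF^{s-\eps}_\sigma$. By
\eqref{green}, $h_\theta=0$ on $\sigma$ for $|t|<s-\eps$. Thus $h$,
$(\curl h)_\theta$ and $\dv h$ vanish there, and so does $\nabla_\nu h$.
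Proposition~\ref{UC} gives $\curl y_\eps=-h_t(0)=0$ in $\OO^{s-\eps}_\sigma$. Since
$(y_\eps)_\theta=0$, we get $y_\eps\perp\cU(\OO^{s-\eps}_\sigma)$. Letting
$\eps\to0$ proves (b).

Suppose that $y\perp\cU(V)^{[r]}$. Then $C(t)y_\eps\perp\cU(V)$ for $|t|<r-\eps$.
For these $t$ we have $h_t=-\curl C(t)y_\eps=0$ in $V$, and therefore $h=0$ in $V$.
The same argument gives $y\perp\cU(\OO^r_V)$, which proves (c).
\end{proof}

\subsection{Operator eikonals}

With a continuous function $\ph\ge0$ on $\OO$ we associate the operator
\[
 I[\ph]=\int_0^\infty E(\{\ph>s\})\,ds .
\]
By (U1), the decreasing family under the integral is strongly right continuous.
Hence $E(\{\ph>s\})$, $s\ge0$, is the spectral projection of $I[\ph]$ for the
interval $(s,\infty)$. The operator eikonals of \cite{BD12} are
\[
 I^T[\sigma]=\int_0^TE(\OO^s_\sigma)\,ds=I\big[\tilde\tau^T[\sigma]\big],
 \qquad \tilde\tau^T[\sigma]=(T-d_\sigma)_+ .
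\]
Let $\cA_\Sigma\subset B(\cU(\OO^T_\Sigma))$ be the $C^*$-algebra generated by the
$I^T[\sigma]$ with nonempty open $\sigma\subset\Sigma$. The algebra in \eqref{old}
is $\cA=\cA_\Ga$.

Let $O\subset\OO$ be a nonempty open set with finitely many components $O_k$. Every
$\OO^T_\Sigma$ is such a set, since each of its components contains a ball of
radius $T$ centered on $\Sigma$. We have $\cU(O)=\bigoplus_k\cU(O_k)$. Call an
operator in $\cU(O)$ \emph{block diagonal} if it commutes with all $E(O_k)$. By
(U1) and (U2), $E(V)$ is block diagonal for every open $V\subset O$. Put
\[
 \cK_O=\bigoplus_k\cK(\cU(O_k)),\qquad
 \cT(O)=\{E(O)\,\ph\,E(O)+K:\ \ph\in C_0(O),\ K\in\cK_O\}.
\]
We show in Section~\ref{sec_hom} that $\cT(O)$ is a $C^*$-algebra in $\cU(O)$. We
also show that $\ph$ is determined by the operator; we call it the \emph{symbol}.
The symbol map gives an isomorphism $\cT(O)/\cK_O\simeq C_0(O)$.

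\begin{Theorem}\label{main}
Let $T>0$ and $O=\OO^T$. Then $\cA=\cT(O)$. In particular, if $\Ga$ is connected,
then $\cA$ is irreducible and contains every compact operator in $\cU(\OO^T)$.

Moreover, there is a unitary operator $U:L_2(O)\to\cU(O)$ such that all the
differences $U^*I^T[\sigma]U-\tilde\tau^T[\sigma]$ are compact and
\begin{equation}\label{split}
 U^*\cA\,U=C_0(O)+\bigoplus_k\cK(L_2(O_k)).
\end{equation}
\end{Theorem}

\begin{Corollary}\label{class}
The closed commutator ideal of $\cA$ is $\cK_{\OO^T}$, and the exact sequence
$0\to\cK_{\OO^T}\to\cA\to C_0(\OO^T)\to0$ splits. The algebras $\cA$ of two
manifolds are isomorphic if and only if their layers $\OO^T$ are homeomorphic.
\end{Corollary}

Thus the abstract algebra carries the topology of the layer and nothing more. The
first assertion of Theorem~\ref{main} is a case of the following criterion.

\begin{Theorem}\label{SW}
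Let $O$ be as above, and let $\Phi\subset C_0(O)$ be a family of nonnegative
functions without a common zero in $O$. The operators $I[\ph]$, $\ph\in\Phi$,
generate the $C^*$-algebra $\cT(O)$ if and only if $\Phi$ separates the points of
$O$.
\end{Theorem}

For example, let $\OO$ be a convex domain in $\RR^3$. An open piece of $\Ga$ cannot
lie in the plane bisecting two points of $\OO$, so $\cA_\Sigma=\cT(\OO^T_\Sigma)$
for all $\Sigma$ and $T$. If $T>\diam\OO$, then the eikonals of any four
non-coplanar boundary points already generate $\cT(\OO)$. In general, however, the
restriction to $\Sigma$ loses information.

\begin{Prop}\label{example}
There are a flat solid torus $\OO$ and a connected open set $\Sigma\subset\Ga$ with
the following properties for $T>\diam\OO$. The algebra $\cA_\Sigma$ is reducible
and does not contain all compact operators. The spectrum of
$\cA_\Sigma/(\cA_\Sigma\cap\cK)$ is not homeomorphic to $\OO^T_\Sigma=\OO$.
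\end{Prop}

\subsection{Inverse problem}\label{sec_ip}

In this subsection $O=\OO^T_\Sigma$. We first recall Blagoveshchenskii's argument.
Let $e,e'$ be the electric fields produced by $f,f'\in\cF^T_\Sigma$, and put
$\Psi(t,t')=(e(t),e'(t'))$. By Green's formula,
\[
 \Psi_{tt}-\Psi_{t't'}=\int_\Sigma\Big(
 \langle\partial_tR^{2T}_\Sigma f(t),f'(t')\rangle
 -\langle f(t),\partial_{t'}R^{2T}_\Sigma f'(t')\rangle\Big)\,d\Ga .
\]
The function $\Psi$ vanishes near $t=0$ and near $t'=0$. So d'Alembert's formula
expresses $\Psi(T,T)=(Wf,Wf')$ through the data.

Let $\cU_\#$ be the Hilbert space obtained from $\cF^T_\Sigma$ with this form by
factoring out the null vectors and completing. By Lemma~\ref{control}(b), $W$
extends to a unitary operator from $\cU_\#$ onto $\cU(O)$. By
Lemma~\ref{control}(a) and (b), the data determine the copies in $\cU_\#$ of the
following objects:
\begin{equation}\label{known}
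 \cU(\OO^s_\sigma)\quad(\sigma\subset\Sigma\text{ open},\ s\le T),\qquad
 C(\xi)|_{\cU(\OO^s_\Sigma)}\quad(|\xi|\le T-s).
\end{equation}

A \emph{nest of length} $\ell$ is an increasing family $\cN=(\cN^r)_{0<r<\ell}$ of
closed subspaces of $\cU(O)$. Its eikonal is $I[\cN]=\int_0^\ell N^r\,dr$, where
$N^r$ is the projection onto $\cN^r$. Let $\mathfrak N$ be the smallest set of
nests that obeys the following two rules.

\begin{itemize}
\item[(N1)] For every nonempty $\sigma\subset\Sigma$, the set $\mathfrak N$ contains
the nest of length $T$ given by $\cN^r=\bigcap_{\sigma'}\cU(\OO^r_{\sigma'})$. Here
$\sigma'$ runs over the open sets with $\sigma\subset\sigma'\subset\Sigma$.

\item[(N2)] Let $\cN_1,\cN_2\in\mathfrak N$ have lengths $\ell_1,\ell_2$, and let
$0<a<\ell_1$, $0<b<\ell_2$. For small $\eps>0$ put
\[
 \cV_\eps=\cN_1^{a+\eps}\cap(\cN_2^{b-\eps})^\perp,\qquad
 s_*=\inf\{s>0:\ \cV_\eps\subset\cU(\OO^s_\Sigma)\text{ for some }\eps\}.
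\]
If all $\cV_\eps$ are nonzero and $s_*<T$, then $\mathfrak N$ contains the nest of
length $T-s_*$ given by $\cN^r=\bigcap_\eps\cV_\eps^{[r]}$.
\end{itemize}

The spaces $\cV_\eps$ decrease as $\eps\downarrow0$. If $r<T-s_*$, then
$\cV_\eps\subset\cU(\OO^{T-r}_\Sigma)$ for all small $\eps$. Hence both rules use
only the objects \eqref{known}. Let $\widetilde\cA_\Sigma\supset\cA_\Sigma$ be the
$C^*$-algebra generated by the $I[\cN]$, $\cN\in\mathfrak N$.

\begin{Theorem}\label{patch}
For every $T>0$ and every nonempty open $\Sigma\subset\Ga$ we have
$\widetilde\cA_\Sigma=\cT(\OO^T_\Sigma)$. If $\ph_\cN$ denotes the symbol of
$I[\cN]$, then for $x,y\in\OO^T_\Sigma$
\begin{equation}\label{metric}
 \sup_{\cN\in\mathfrak N}|\ph_\cN(x)-\ph_\cN(y)|=\dist(x,y)
 \qquad\text{whenever }\dist(x,y)\le T-d_\Sigma(x).
\end{equation}
\end{Theorem}

\begin{Corollary}\label{IP}
For every $T>0$ and every nonempty open $\Sigma\subset\Ga$, the operator
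$R^{2T}_\Sigma$ determines the Riemannian manifold $\OO^T_\Sigma$ up to an isometry
that is the identity on $\Sigma$.
\end{Corollary}

The reconstruction runs as follows, with $\#$ marking copies in $\cU_\#$:
\[
 R^{2T}_\Sigma\ \Rightarrow\ \cU_\#\ \Rightarrow\ \mathfrak N_\#\ \Rightarrow\
 \widetilde\cA_{\Sigma\#}\ \Rightarrow\ C_0(\OO^T_\Sigma)\text{ and }\{\ph_\cN\}
 \ \Rightarrow\ \OO^T_\Sigma\text{ with its metric}.
\]

\section{Basic lemma}

\begin{Lemma}\label{basic}
Let $O$ and $\Phi$ be as in Theorem~\ref{SW}, and let $\Phi$ separate the points of
$O$. If $P\in B(\cU(O))$ commutes with all $I[\ph]$, $\ph\in\Phi$, then
$P=\sum_kc_kE(O_k)$ with constants $c_k$.
\end{Lemma}

We first prove a statement about local operators.

\begin{Lemma}\label{local}
Let $G\subset\OO^\circ$ be open and connected. Let $P:\cU(G)\to\cJ$ be a bounded
operator such that $\supp P\curl z\subset\supp z$ for all $z\in\vec C_c^\infty(G)$.
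Then $Pu=cu$ with a constant $c$.
\end{Lemma}

\begin{proof}
Take a coordinate ball $B$ whose closure lies in $G$ and in the chart. Represent
potentials $z$ by their covariant components, and solenoidal fields $u$ by the
components $\sqrt{\det g}\,u^j$. Then $\curl$ and $\dv$ become the Euclidean
operations, and the $L_2$-norm is equivalent to the Euclidean one.

Let $B'$ be a smaller concentric ball, and let $\chi\in C_c^\infty(B)$ equal $1$ on
$B'$. For a smooth field $z$ on $\RR^3$ put $Dz=(P\curl(\chi z))|_{B'}$. Then $Dz$
vanishes on every open subset of $B'$ on which $z$ vanishes. Also $D\nabla\psi=0$,
since $\chi\nabla\psi-\nabla(\chi\psi)$ vanishes on $B'$. Define a matrix function
$M\in L_2(B')$ by $Ma=D(\frac12a\times x)$, $a\in\CC^3$. We claim that
\begin{equation}\label{DM}
 Dz=M\curl z\quad\text{a.e.\ in }B'.
\end{equation}

Let $x_0\in B'$ and $a=\curl z(x_0)$. By Taylor's formula,
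$z=\frac12a\times x+\nabla\psi+z'$, where $\psi$ is a quadratic polynomial and $z'$
vanishes at $x_0$ together with its first derivatives. Let $\chi_\eps$ equal $1$ on
the coordinate ball $B_\eps$ of radius $\eps$ about $x_0$, be supported in
$B_{2\eps}\subset B'$, and satisfy $|\nabla\chi_\eps|\le C/\eps$. On $B_\eps$ we
have $Dz-Ma=P\curl(\chi_\eps z')$. Since $|\curl(\chi_\eps z')|\le C\eps$, this
gives
\[
 \eps^{-3}\int_{B_\eps}|Dz-Ma|^2\,dx
 \le C\eps^{-3}\|\curl(\chi_\eps z')\|^2\le C\eps^2 .
\]
Hence \eqref{DM} holds at every common Lebesgue point of $Dz$ and $M$.

The field $Dz$ is solenoidal. So $\dv(Mu)=0$ for every polynomial solenoidal field
$u$. Constant fields give $\sum_i\partial_iM_{ij}=0$. The fields $u=Ax$ with
$\operatorname{tr}A=0$ then give $\operatorname{tr}(MA)=0$ a.e. Thus $M$ is a
scalar function $c(x)$ times the unit matrix, and the first relation becomes
$\nabla c=0$. Therefore $P=c$ on $\cU(B')$. By (U2), the constants of overlapping
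balls agree. Since $G$ is connected, (U1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{basic}]
We may assume that $P=P^*$. The operator $P$ commutes with the spectral projections
of the $I[\ph]$. So it preserves every space $\cU(\{\ph>s\})$ and its orthogonal
complement in $\cU(O)$.

Call a point \emph{exceptional} if $O=\OO$ and all $\ph\in\Phi$ attain their minima
there. There is at most one such point, because $\Phi$ separates points. For every
other point $x\in O$ there are $\ph_0\in\Phi$ and $s_0>0$ such that
\begin{equation}\label{zero}
 \ph_0(x)>s_0,\qquad O_k\cap\{\ph_0<s_0\}\ne\emptyset\quad\text{for all }k.
\end{equation}
For $O=\OO$ this follows from the definition. For $O\ne\OO$ it holds because
$\inf_{O_k}\ph=0$ for all $\ph\in\Phi$ and all $k$. Let $G$ be $O^\circ$ with the
exceptional point removed. The sets $G_k=G\cap O_k$ are connected.

\emph{Step 1: $P$ is local in $G$.} Let $x\in G$, and take $\ph_0,s_0$ as in
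\eqref{zero}. Let $B$ be a small coordinate ball about $x$ with
$\overline B\subset G\cap\{\ph_0>s_0\}$. We shall find a neighborhood $V$ of $x$
such that
\begin{equation}\label{loc}
 \supp Pu\subset\overline B\qquad\text{for all }u\in\cU(V).
\end{equation}

If $u\in\cU(\{\ph_0>s_0\})$, then $Pu$ vanishes outside the compact set
$Q=\{\ph_0\ge s_0\}\subset O$. For $y\in Q\setminus B$ choose $\ph\in\Phi$ with
$\ph(x)\ne\ph(y)$, and a number $s$ strictly between these two values. There are
two cases.
\begin{itemize}
\item If $\ph(x)>s>\ph(y)$, put $V_y=\{\ph>s\}$. For $u\in\cU(V_y)$, the field $Pu$
lies in $\cU(V_y)$. So it vanishes on the neighborhood $\{\ph<s\}$ of $y$.
\item If $\ph(x)<s<\ph(y)$, put $V_y=O\cap\{\ph<s\}$. For $u\in\cU(V_y)$, both $u$
and $Pu$ are orthogonal to $\cU(\{\ph>s\})$. So $Pu$ is harmonic in the
neighborhood $\{\ph>s\}$ of $y$, away from $\Ga$.
\end{itemize}
Finitely many of these neighborhoods cover $Q\setminus B$. Let $V$ be the
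intersection of the corresponding sets $V_y$ and of $\{\ph_0>s_0\}$. For
$u\in\cU(V)$, the field $Pu$ is harmonic in $O^\circ\setminus\overline B$. Each set
$O_k^\circ\setminus\overline B$ is connected, and by \eqref{zero} $Pu$ vanishes on a
nonempty open subset of it. Now (U3) gives \eqref{loc}.

Let $z\in\vec C_c^\infty(G)$. Cover $\supp z$ by finitely many such sets $V$, with
balls $B$ of diameter less than $\eps$, and use a partition of unity. We see that
$P\curl z$ is supported within distance $\eps$ of $\supp z$. As $\eps$ is
arbitrary, $\supp P\curl z\subset\supp z$.

\emph{Step 2: passage from $G$ to $O$.} By Lemma~\ref{local}, $P$ equals a real
constant $c_k$ on $\cU(G_k)$. The self-adjoint operator $P_0=P-\sum c_kE(O_k)$
commutes with all $E(\{\ph>s\})$ and vanishes on $\cU(G)$. Its range is therefore
orthogonal to $\cU(G)$, and consists of fields harmonic in $G$.

Take $\ph_0,s_0$ as in \eqref{zero} and $u\in\cU(\{\ph_0>s_0\})$. Then $P_0u$
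vanishes on a nonempty open subset of each $G_k$, so $P_0u=0$. The sets
$\{\ph_0>s_0\}$ cover all of $O$, including $O\cap\Ga$, except for at most one
point. By (U1) and (U5), $P_0=0$.
\end{proof}

\section{Homomorphism $\hat\pi$}\label{sec_hom}

This section extends \cite[Lemmas 1, 6, 7]{BD12}. Operators in $\cU(O)$ are
extended to $\cJ$ by zero. Let $\pi:B(\cJ)\to B(\cJ)/\cK(\cJ)$ be the quotient map,
and put
\[
 \hat\pi(\ph)=\pi(J\ph J),\qquad\ph\in C(\OO).
\]

\begin{Lemma}\label{hom}
The operator $(1-J)\ph J$ is compact for $\ph\in C(\OO)$, and $\ph\,(J-E(V))$ is
compact for $\ph\in C_0(V)$. The map $\hat\pi$ is a unital injective
$*$-homomorphism.
\end{Lemma}

\begin{proof}
By approximation we may take $\ph$ real and smooth, and in the second assertion
compactly supported in $V$. For $y\in\cJ$ we have $(1-J)\ph y=\nabla p$, where
$p\in H_0^1(\OO)$ and $\Delta p=\dv(\ph y)=\nabla\ph\cdot y$. So
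$\|p\|_{H^2}\le C\|y\|$, and the first operator is compact.

If also $y\perp\cU(V)$, then for every smooth $v$
\[
 (\ph y,\curl v)=(y,\curl(\ph v))-(y,\nabla\ph\times v)=(\nabla\ph\times y,v).
\]
Thus $\curl(\ph y)=\nabla\ph\times y$ and $(\ph y)_\theta|_\Ga=0$. By
Proposition~\ref{embed}, the second operator is compact.

The identity $J\ph\psi J-J\ph J\psi J=J\ph(1-J)\psi J$ shows that $\hat\pi$ is
multiplicative. If $\ph\in C(\OO)$ is nonzero, then $|\ph|\ge c>0$ on some ball
$V$. So $\ph J$ is bounded below on the infinite-dimensional space $\cU(V)$. Hence
$\ph J$ is not compact, and neither is $J\ph J$.
\end{proof}

For $\ph\in C_0(V)$ the lemma gives $\hat\pi(\ph)=\pi(E(V)\ph E(V))$. This has two
consequences. First,
\begin{equation}\label{below}
 \hat\pi(\ph)\le\pi(E(V))\qquad\text{if }\ph\in C_0(V),\ 0\le\ph\le1.
\end{equation}
Second, $\cT(O)$ is exactly the set of block diagonal operators $A$ in $\cU(O)$
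with $\pi(A)\in\hat\pi(C_0(O))$. So $\cT(O)$ is a $C^*$-algebra, and the symbol map
$\hat\pi^{-1}\pi$ is a homomorphism of it onto $C_0(O)$ with kernel $\cK_O$.

\begin{Lemma}\label{symbol}
Let $\ph\in C(\OO)$ and $0\le\ph\le\ell$. Let $(P_s)_{0<s<\ell}$ be a decreasing
family of projections in $\cJ$ such that
\[
 E(\{\ph>s\})\le P_s\le J-E(\{\ph<s\}).
\]
Then $\pi\big(\int_0^\ell P_s\,ds\big)=\hat\pi(\ph)$. In particular,
$\pi(I[\ph])=\hat\pi(\ph)$.
\end{Lemma}

\begin{proof}
Put $\delta=\ell/n$ and $\psi_s=\min\{1,(\ph-s)_+/\delta\}$. Then
$\psi_s\in C_0(\{\ph>s\})$ and $1-\psi_{s-\delta}\in C_0(\{\ph<s\})$. By
\eqref{below},
\[
 \hat\pi(\psi_s)\le\pi(P_s)\le\hat\pi(\psi_{s-\delta}).
\]
Let $S=\delta\sum_{j=1}^{n-1}P_{j\delta}$. Monotonicity gives
$S\le\int_0^\ell P_s\,ds\le S+\delta J$. We also have
\[
 \delta\sum_{j=1}^{n-1}\psi_{j\delta}=(\ph-\delta)_+,\qquad
 \delta\sum_{j=1}^{n-1}\psi_{(j-1)\delta}\le\ph .
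\]
Consequently
$\hat\pi(\ph)-\delta\le\pi\big(\int_0^\ell P_s\,ds\big)\le\hat\pi(\ph)+\delta$.
Let $n\to\infty$.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{SW}}

\begin{proof}[Proof of Theorem~\ref{SW}]
Let $\cA(\Phi)$ be the algebra generated by the $I[\ph]$. By Lemma~\ref{symbol},
$I[\ph]$ belongs to $\cT(O)$ and has symbol $\ph$. So the symbols of the elements
of $\cA(\Phi)$ form the $C^*$-algebra generated by $\Phi$. By (C1), it equals
$C_0(O)$ if and only if $\Phi$ separates points. It remains to prove that in this
case $\cK_O\subset\cA(\Phi)$.

The kernel of $I[\ph]$ is the orthogonal complement of $\cU(\{\ph>0\})$. By (U1),
these kernels have trivial intersection in $\cU(O)$. By Lemma~\ref{basic},
$\cA(\Phi)''=\bigoplus_kB(\cU(O_k))$. Each summand is noncommutative. So for each
$k$ there is a commutator $K$ of two generators whose restriction to $\cU(O_k)$ is
nonzero. Its symbol vanishes, so $K$ is compact. By (C2), $AKA'\in\cA(\Phi)$ for
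all $A,A'\in B(\cU(O_k))$. These products include all rank one operators in
$\cU(O_k)$, and the theorem follows.
\end{proof}

\begin{Lemma}\label{trivial}
Let $O\subset\OO$ be nonempty, open and connected. There is a unitary operator
$U:L_2(O)\to\cU(O)$ such that $U^*E(O)\ph E(O)U-\ph$ is compact for every
$\ph\in C_0(O)$.
\end{Lemma}

\begin{proof}
Let $\Lambda=-\Delta$ be the Dirichlet Laplacian in $L_2(\OO)$. The operator
$Z=\nabla\Lambda^{-1/2}$ maps $L_2(\OO)$ isometrically onto $\cJ^\perp$. We show
that $\ph Z-Z\ph$ is compact for $\ph\in C(\OO)$. For smooth $\ph$,
\[
 \ph Z-Z\ph=-(\nabla\ph)\Lambda^{-1/2}+Z\Lambda^{1/2}[\ph,\Lambda^{-1/2}],
\]
and the first term is compact. Put
$S_\lambda=\Lambda^{1/2}(\Lambda+\lambda^2)^{-1}$. From
$\Lambda^{-1/2}=\frac2\pi\int_0^\infty(\Lambda+\lambda^2)^{-1}d\lambda$ we get
\[
 \Lambda^{1/2}[\ph,\Lambda^{-1/2}]
 =\frac2\pi\int_0^\infty S_\lambda\,
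 \big([\Lambda,\ph]\Lambda^{-1/2}\big)\,S_\lambda\,d\lambda .
\]
The middle factor is bounded, because $[\Lambda,\ph]$ has order one. The operators
$S_\lambda$ are compact and $\|S_\lambda\|\le C/(1+\lambda)$. So the integral is
compact. The case of continuous $\ph$ follows by approximation.

If $O\ne\OO$, let $X=O\cup\{x_*\}$ be the one-point compactification, so that
$C(X)=C_0(O)+\CC\subset C(\OO)$. If $O=\OO$, let $X=\OO$ and let $x_*$ be any
point. In the latter case the space $\mathcal R=\cJ\ominus\cU(O)$ is
finite-dimensional, by Lemma~\ref{hom} with $\ph=1$.

Consider the decomposition $\vec L_2(\OO)=\cU(O)\oplus\mathcal R\oplus\cJ^\perp$.
By Lemma~\ref{hom} and the previous paragraph, multiplication by $\ph\in C(X)$
differs by a compact operator from
\[
 E(O)\ph E(O)\ \oplus\ \big(\ph(x_*)1_{\mathcal R}\oplus Z\ph Z^*\big).
\]
The first summand defines an extension $\tau$. It is injective because $\hat\pi$ is
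injective on $C_0(O)$ and $O$ is dense in $X$. The second summand defines a trivial
extension $\tau_0$. The sum $\tau\oplus\tau_0$ is trivial, since it is given by
multiplication in $\vec L_2(\OO)$. By (C3), $\tau$ is unitarily equivalent to the
trivial extension given by multiplication in $L_2(O)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The functions $\tilde\tau^T[\sigma]$ have no common zero in $\OO^T$. They separate
points by the argument of \cite[Lemma 8]{BD12}, which we recall. Suppose that they
all agree at $x,y\in\OO^T$. Taking $\sigma=\Ga$ gives $d_\Ga(x)=d_\Ga(y)=s<T$. Let
$\gamma\in\Ga$ be a nearest point to $x$. Shrinking $\sigma$ to $\gamma$ gives
$\dist(y,\gamma)=s$. So $x$ and $y$ are both the endpoint of the normal geodesic of
length $s$ from $\gamma$.

Theorem~\ref{SW} now gives $\cA=\cT(\OO^T)$. If $\Ga$ is connected, then so is
$\OO^T$, and $\cK_{\OO^T}=\cK(\cU(\OO^T))$. The operator $U$ is the direct sum of
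the operators of Lemma~\ref{trivial} over the components of $\OO^T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{class}]
The closed commutator ideal lies in $\cK_{\OO^T}$. It meets each of the simple
summands nontrivially, by the proof of Theorem~\ref{SW}, so it equals
$\cK_{\OO^T}$. The map $\ph\mapsto U\ph U^*$ is a splitting.

An isomorphism of two algebras preserves the commutator ideal, and so induces a
homeomorphism of the layers. Conversely, a homeomorphism of the layers matches
their components. By the uniqueness of the trivial extension in (C3), the algebras
on the right of \eqref{split} are then unitarily equivalent.
\end{proof}

\section{Proof of Theorem~\ref{patch}}

Here $O=\OO^T_\Sigma$ and $\rho=T-d_\Sigma$. A nonempty compact set $F$ is a
\emph{center} of a nest $\cN$ of length $\ell$ if $\rho\ge\ell$ on $F$ and
\begin{equation}\label{center}
 \cU(\{d_F<r\})\subset\cN^r,\qquad \cN^r\perp\cU(\{d_F>r\})\qquad(0<r<\ell).
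\end{equation}
The nest is \emph{exact} if also $\cN^r\subset\cU(\OO^{r'}_F)$ for all $r'>r$. For
an exact nest, $E(\OO^r_F)\le N^r\le E(\OO^{r+\delta}_F)$ for every $\delta>0$, and
therefore $I[\cN]=I[(\ell-d_F)_+]$. The nest in (N1) is exact, with center
$\overline\sigma$.

\begin{Lemma}\label{nests}
Every $\cN\in\mathfrak N$ has a center, and its projections are block diagonal. If
the nests $\cN_1,\cN_2$ in {\rm(N2)} have centers $F_1,F_2$, then the new nest has
the center
\begin{equation}\label{cap}
 F=\{d_{F_1}\le a\}\cap\{d_{F_2}\ge b\}.
\end{equation}
\end{Lemma}

\begin{proof}
Both assertions hold for (N1), and we check that (N2) preserves them. Put
\[
 V_\eps=\{d_{F_1}<a+\eps,\ d_{F_2}>b-\eps\},\qquad
 F_\eps=\{d_{F_1}\le a+\eps,\ d_{F_2}\ge b-\eps\}.
\]
Then $F\subset V_\eps$, and the compact sets $F_\eps$ decrease to $F$. By
\eqref{center} and (U1),
\begin{equation}\label{sandwich}
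 \cU(V_\eps)\subset\cV_\eps,\qquad\cV_\eps\perp\cU(\OO\setminus F_\eps).
\end{equation}
Since $0\ne\cV_\eps\subset\cU(\OO)$, all $F_\eps$ are nonempty, and so is $F$. The
first relation in \eqref{sandwich} and (U2) give $d_\Sigma\le s_*$ on $F$, that is,
$\rho\ge T-s_*$ on $F$.

By Lemma~\ref{control}(c), $\cV_\eps^{[r]}\supset\cU(\OO^r_F)$. By the same lemma,
for $|t|<r$ the self-adjoint operator $C(t)$ maps $\cU(\{d_{F_\eps}>r\})$ into
$\cU(\OO\setminus F_\eps)$. Hence $\cV_\eps^{[r]}\perp\cU(\{d_{F_\eps}>r\})$. As
$\eps\to0$, the sets $\{d_{F_\eps}>r\}$ exhaust $\{d_F>r\}$. This proves
\eqref{center}.

Finally, $\cV_\eps$ is the direct sum of its intersections with the spaces
$\cU(O_k)$. For small $\eps$ these lie in $\cU(O_k\cap\OO_\Sigma^{T-r})$. The
$r$-neighborhood of $O_k\cap\OO_\Sigma^{T-r}$ is contained in $O_k$. So
$\cV_\eps^{[r]}$ splits in the same way, and so does $\cN^r$.
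\end{proof}

Say that a point $x\in O^\circ$ is \emph{reached} if $\mathfrak N$ contains an exact
nest with center $\{x\}$ and length $\rho(x)$.

\begin{Lemma}\label{step}
Let $\cN_1,\cN_2\in\mathfrak N$ have centers $F_1,F_2$, where $\cN_1$ is exact and
$F_2$ is connected. Let $0<a<\ell_1$ and $0<b<\ell_2$. Suppose that the set
\eqref{cap} is a single point $x\in O^\circ$, and that some point $p$ satisfies
$d_{F_1}(p)>a$ and $d_{F_2}(p)<b$. Then $x$ is reached.
\end{Lemma}

\begin{proof}
By \eqref{sandwich}, all $\cV_\eps$ are nonzero. A field $v\in\cV_\eps$ vanishes on
$\{d_{F_1}>a+\eps\}$, by exactness. It is harmonic in the connected set
$\{d_{F_2}<b-\eps\}^\circ$. For small $\eps$ these two open sets intersect near
$p$. By (U3), $\supp v\subset F_\eps$.

The sets $F_\eps$ shrink to $x$. So by (U6), for every $\delta>0$ we have
$\cV_\eps\subset\cU(B(x,\delta))$ once $\eps$ is small. It follows that
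$s_*\le d_\Sigma(x)<T$, so (N2) applies. The reverse inequality
$s_*\ge d_\Sigma(x)$ was obtained in Lemma~\ref{nests}. By Lemma~\ref{control}(c),
$\cV_\eps^{[r]}\subset\cU(B(x,r+\delta))$, so the new nest is exact.
\end{proof}

\begin{Lemma}\label{all}
Every point of $O^\circ$ is reached.
\end{Lemma}

\begin{proof}
Let $G$ be the interior of the set of reached points. It suffices to show that $G$
meets every $O_k^\circ$ and is closed in $O^\circ$.

Take $\gamma_0\in\Sigma\cap O_k$ and a closed coordinate disk
$\sigma\subset\Sigma$ centered at $\gamma_0$. Let $\gamma\in\Ga$ be close to
$\gamma_0$ and let $s>0$ be small. Then $\sigma$ contains all boundary points within
distance $2s$ of $\gamma$, and also a point $p$ with $\dist(p,\gamma)>s$. Apply
Lemma~\ref{step} to the nests (N1) of $\{\gamma\}$ and $\sigma$, with $a=b=s$. If
$x$ lies in the set \eqref{cap}, its nearest boundary points lie in $\sigma$. Hence
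$d_\Ga(x)=\dist(x,\gamma)=s$, and $x=\exp_\gamma(s\nu)$. Conversely, for small $s$
this point lies in \eqref{cap}. So it is reached. As $\gamma$ and $s$ vary, these
points fill an open subset of $O_k^\circ$.

Now let $x_0\in O^\circ\cap\overline G$. Choose $c>0$ so small that every
$y\in B(x_0,c)$ has the following properties: $\rho(y)>4c$, $d_\Ga(y)>4c$, and all
geodesics from $y$ of length at most $4c$ are minimizing. Fix
$y\in G\cap B(x_0,c)$. Let $x=\exp_y(b\xi)$ with $|\xi|=1$ and $0<b<2c$. Choose
$\beta\in(0,b)$ so small that $y'=\exp_y(\beta\xi)\in G\cap B(x_0,c)$.

Apply Lemma~\ref{step} with $F_1=\{y'\}$, $F_2=\{y\}$ and $a=b-\beta$. A point of
\eqref{cap} is joined to $y$ by a shortest path of length $b$ through $y'$. This
path stays in $\OO^\circ$ and is a geodesic. So the set \eqref{cap} is $\{x\}$. The
point $p=\exp_y(-a\xi)$ satisfies $\dist(p,y')=b>a$ and $\dist(p,y)=a<b$. Thus $x$
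is reached. We have shown that $B(y,2c)\subset G$, and this ball contains $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{patch}]
Let $\cN\in\mathfrak N$ have length $\ell$ and center $F$. The function
$(\ell-d_F)_+$ belongs to $C_0(O)$, since $\rho\ge\ell$ on $F$. Apply
Lemma~\ref{symbol} with $P_s=N^{\ell-s}$. Together with Lemma~\ref{nests}, it shows
that $I[\cN]\in\cT(O)$ and $\ph_\cN=(\ell-d_F)_+$. Hence
$\widetilde\cA_\Sigma\subset\cT(O)$.

By Lemma~\ref{all}, the generators include all the operators $I[\ph_x]$, where
\[
 \ph_x=(\rho(x)-\dist(\cdot,x))_+,\qquad x\in O^\circ .
\]
Let $x,y\in O$, and let interior points $x_n$ tend to $x$. Then
\[
 \ph_{x_n}(x)\to\rho(x)>0,\qquad
 \ph_{x_n}(x)-\ph_{x_n}(y)\to\min\{\dist(x,y),\rho(x)\}.
\]
So these functions separate the points of $O$ and have no common zero.
Theorem~\ref{SW} gives $\widetilde\cA_\Sigma=\cT(O)$. The second limit also gives
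the inequality $\ge$ in \eqref{metric}. The reverse inequality holds because every
$\ph_\cN$ is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{IP}]
Suppose that two manifolds have the same $\Sigma$ and the same $R^{2T}_\Sigma$. By
Section~\ref{sec_ip}, they have the same model algebra with the same generators.
Its quotient by the compact operators it contains gives a homeomorphism of the two
regions $\OO^T_\Sigma$ that matches the symbols $\ph_\cN$. This homeomorphism fixes
each $\gamma\in\Sigma$, because $\gamma$ is the only maximum point of the symbol of
the nest (N1) of $\{\gamma\}$. By \eqref{metric}, it preserves distances locally.

By the Myers--Steenrod theorem, it is a smooth isometry in the interior. Its
restriction to the boundary preserves lengths of curves, and so is a smooth
isometry as well. In boundary normal coordinates the map is the product of this
restriction and the identity. Hence it is smooth up to the boundary.
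\end{proof}

\section{Proof of Proposition~\ref{example}}

The geometry is that of the horseshoe example for partial travel time data; see
\cite{PS} and the reference given there.

Give the strip $\{(r,\vartheta):1\le r\le2,\ \vartheta\in\RR\}$ the flat metric
$dr^2+r^2d\vartheta^2$. Let $D$ be the smooth closed disk obtained by attaching
rounded ends, inside the strip, to the part $0\le\vartheta\le20$. Put $p=(1,3)$ and
$a=\dist_D(\cdot,p)$. We take the ends short enough that $a<10$ on
$\{\vartheta\le5\}$. Let
\[
 \OO=D\times S^1,\qquad \Sigma=(\partial D\cap\{\vartheta<1\})\times S^1,
\]
with the product metric, and let $z$ be the arc length coordinate on $S^1$.

Within $1\le\vartheta\le5$, a shortest path in $D$ consists of arcs of the circle
$r=1$ and straight segments, which meet tangentially. A segment in the strip
subtends an angle of at most $2\pi/3$. If it is tangent to $r=1$ at one end, it
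subtends at most $\pi/3$ and does not return to this circle. So every shortest path
from $\{\vartheta\le1\}$ to $\{\vartheta\ge5\}$ passes through $p$. Therefore, for
$\gamma=(\gamma',z_0)\in\Sigma$ and $x=(x',z)\in\OO$,
\begin{equation}\label{horse}
 \dist(x,\gamma)^2\le\big(a(x')+a(\gamma')\big)^2+\dist_{S^1}(z,z_0)^2,
 \quad\text{with equality if }a(x')\ge10 .
\end{equation}

Put $Y=(10,11)\times S^1$ and $N=\{10<a<11\}\subset\OO$. On $N$ we have
$a=\vartheta-3-\arccos(1/r)+\sqrt{r^2-1}$, and the volume element is
$r\,dr\,da\,dz$. For $m\in L_2(Y)$ define
\[
 u_m=m(a,z)\,\nabla a\times\nabla z\ \text{ on }N,\qquad u_m=0\ \text{ elsewhere}.
\]
Then $\|u_m\|^2=\frac32\|m\|^2$, so these fields form a closed subspace
$\mathcal H$.

Fix $\sigma\subset\Sigma$ and $s>0$. By \eqref{horse}, the set
$\OO^s_\sigma\cap N$ is the preimage of an open set $Y'\subset Y$ under the map
$(a,z)$. Moreover, if $(\alpha,z)\in Y'$, then every point $(x',z)$ with
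$a(x')\le\alpha$ lies in $\OO^s_\sigma$. For $m\in C_c^\infty(Y')$, extended by
zero, we have
\[
 u_m=\curl\big(\psi(a,z)\nabla z\big),\qquad
 \psi(\alpha,z)=-\int_\alpha^\infty m(\alpha',z)\,d\alpha' .
\]
This potential is Lipschitz and is supported in $\OO^s_\sigma$. By (U4) and
density, $u_m\in\cU(\OO^s_\sigma)$ for all $m\in L_2(Y')$. If $m=0$ on $Y'$, then
$u_m\perp\cU(\OO^s_\sigma)$. Thus $E(\OO^s_\sigma)u_m=u_{\chi m}$, where $\chi$ is
the indicator function of $Y'$. For $s=T$ this shows that
$\mathcal H\subset\cU(\OO)$.

It follows that $\mathcal H$ reduces $\cA_\Sigma$, and that $\cA_\Sigma$ acts on
$\mathcal H\simeq L_2(Y)$ by multiplication operators. So $\cA_\Sigma$ is
reducible, and every compact operator in it vanishes on $\mathcal H$.

By Lemma~\ref{symbol}, the spectrum of $\cA_\Sigma/(\cA_\Sigma\cap\cK)$ is obtained
from $\OO$ by identifying the points at which all the functions $d_\sigma$ agree.
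By \eqref{horse}, $N$ is the preimage of an open interval under $d_\Sigma$. Two
points of $N$ are identified exactly when they have the same $(a,z)$. So the
spectrum has an open subset homeomorphic to the surface $Y$, and it is not
homeomorphic to $\OO$. \qed

\begin{thebibliography}{99}

\bibitem{AKS} N.~Aronszajn, A.~Krzywicki, J.~Szarski, A unique continuation theorem
for exterior differential forms on Riemannian manifolds, \emph{Ark. Mat.} 4 (1962),
417--453.

\bibitem{Bel} M.I.~Belishev, A unitary invariant of semi-bounded operator in
reconstruction of manifolds, arXiv:1208.3084.

\bibitem{BD11} M.I.~Belishev, M.N.~Demchenko, Time-optimal reconstruction of
Riemannian manifold via boundary electromagnetic measurements, arXiv:1101.5701.

\bibitem{BD12} M.I.~Belishev, M.N.~Demchenko, C*-algebras and inverse problem of
electrodynamics, arXiv:1205.7090.

\bibitem{BD14} M.I.~Belishev, M.N.~Demchenko, Elements of noncommutative geometry
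in inverse problems on manifolds, arXiv:1306.3040.

\bibitem{BDP} M.I.~Belishev, M.N.~Demchenko, A.N.~Popov, Noncommutative geometry
and the tomography of manifolds, \emph{Trans. Moscow Math. Soc.} 75 (2014),
133--149.

\bibitem{BDF} L.G.~Brown, R.G.~Douglas, P.A.~Fillmore, Extensions of
$C^*$-algebras and $K$-homology, \emph{Ann. of Math.} 105 (1977), 265--324.

\bibitem{EINT} M.~Eller, V.~Isakov, G.~Nakamura, D.~Tataru, Uniqueness and
stability in the Cauchy problem for Maxwell and elasticity systems, in:
\emph{Nonlinear Partial Differential Equations and Their Applications, Coll\`ege de
France Seminar XIV}, North-Holland, 2002, 329--349.

\bibitem{Kor} D.V.~Korikov, Representations of algebra of harmonic eiconals,
\emph{Zap. Nauchn. Sem. POMI} 533 (2024), 124--139.

\bibitem{KLS} Y.~Kurylev, M.~Lassas, E.~Somersalo, Maxwell's equations with scalar
impedance: inverse problems with data given on a part of the boundary,
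arXiv:math/0504320.

\bibitem{KOP} Y.~Kurylev, L.~Oksanen, G.P.~Paternain, Inverse problems for the
connection Laplacian, \emph{J. Differential Geom.} 110 (2018), 457--494;
arXiv:1509.02645.

\bibitem{Leis} R.~Leis, \emph{Initial Boundary Value Problems in Mathematical
Physics}, Teubner and Wiley, 1986.

\bibitem{Mur} G.J.~Murphy, \emph{$C^*$-Algebras and Operator Theory}, Academic
Press, 1990.

\bibitem{PS} E.~Pavlechko, T.~Saksala, Uniqueness of the partial travel time
representation of a compact Riemannian manifold with strictly convex boundary,
arXiv:2201.01887.

\bibitem{Pee} J.~Peetre, Une caract\'erisation abstraite des op\'erateurs
diff\'erentiels, \emph{Math. Scand.} 7 (1959), 211--218; correction, 8 (1960),
116--120.

\bibitem{Sch} G.~Schwarz, \emph{Hodge Decomposition: A Method for Solving Boundary
Value Problems}, Lecture Notes in Math. 1607, Springer, 1995.

\end{thebibliography}

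\end{document}
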